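\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mcE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title[Baxter's inequality on arbitrary sets]{Baxter's inequality for multivariate
long-memory random fields observed on arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 60G25; secondary 60G60, 62M20, 31C20.}

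\keywords{Baxter's inequality, predictor coefficients, random fields, long memory,
missing observations, maximum principle.}

\begin{abstract}
We prove Baxter's inequality for multivariate long-memory random fields on $\Z^m$,
with a constant that does not depend on the set of observed variables. This set may
have any shape and may differ from one component to another. Equivalently, a single
constant bounds the $\ell^1$ norms of the coefficients of all best linear predictors.
The spectral density is assumed to be a regular positive definite matrix function
divided by the symbol of a symmetric random walk. This covers multivariate FARIMA
processes with a common differencing order and their seasonal and spatial analogues.
For fractional fields of order $d$ with a smooth short-memory part, the inequality
holds if and only if $0\le d\le 1$. The proof replaces spectral factorization by a
weighted energy inequality and a maximum principle.
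\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\phi_j$ and $\phi_{n,j}$ be the coefficients of the best linear predictors of a
stationary process from its infinite past and from its last $n$ values. Baxter's
inequality \cite{Bax} states that
\begin{equation}
\sum_{j=1}^n\Vert\phi_{n,j}-\phi_j\Vert\le K\sum_{j=n+1}^\infty\Vert\phi_j\Vert .
\label{eq:classical}
\end{equation}
It allows one to pass from an infinite autoregression to a finite one in the study of
autoregressive spectral estimates \cite{Ber} and of the sieve bootstrap \cite{Bu, KPP}.
Under short memory, it is available for multivariate processes \cite{HD, CP}, and there
is a version for the half-plane predictor of a random field \cite{MJK}.

Under long memory, the spectral density is unbounded. Inoue and Kasahara \cite{IK}
proved (\ref{eq:classical}) for univariate long-memory processes. Inoue, Kasahara and
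Pourahmadi \cite{IKP} proved it for multivariate FARIMA processes with a common
differencing order. Later work treats multistep predictors \cite{Y} and finite
sections of block Toeplitz systems \cite{IY}. All of these results start from a
spectral factorization, and they use the fact that the observations fill an interval,
that is, the intersection of a past and a future. A record with gaps is not of this
form, and neither is a bounded region of the plane. Apart from a classical special
case recalled below, we know of no version of (\ref{eq:classical}) for long-memory
random fields.

In this paper, we show that the inequality needs no assumption at all on the observed
set. Let $\{X_x: x\in\Z^m\}$ be a $q$-variate stationary field, and write $X_a=X_x^i$
for $a=(x,i)\in\I:=\Z^m\times\{1,\dots,q\}$. A \textit{design}\/ is any subset $D$ of
$\I$. Let $\phi_D(a,b)$, $b\in D$, be the coefficients of the best linear predictor of
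$X_a$ from $\{X_b: b\in D\}$. We prove that there is a constant $\Lambda$, depending
only on the spectral density, such that
\begin{equation}
\sum_{b\in D'}\vert\phi_{D'}(a,b)-\phi_D(a,b)\vert
\le\Lambda\sum_{b\in D\setminus D'}\vert\phi_D(a,b)\vert,
\qquad a\in\I,\quad D'\subset D\subset\I .
\label{eq:main}
\end{equation}
The existence of absolutely summable coefficients for every infinite design is part of
the assertion. Thus one constant serves for forecasting at all horizons, for
interpolation, for missing entries and mixed sampling frequencies, and for spatial
prediction from half-spaces, quadrants or scattered sites.

The spectral densities that we treat have the form $w=G/\lambda$. Here $\lambda$ is the
symbol of a symmetric random walk and $G$ is a positive definite matrix function; see
(W) in Section \ref{sec:2}. The main example is the \textit{fractional field}
\begin{equation}
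w(\theta)=\Delta(\theta)^{-d}G(\theta),\qquad
\Delta(\theta):=\sum_{k=1}^m\vert 1-e^{i\theta_k}\vert^2,\qquad d<\frac m2 .
\label{eq:frac}
\end{equation}
For $m=1$ and rational $G$, this is the FARIMA process of \cite{IKP}. Our results are
as follows.
\begin{enumerate}
\item[(1)] The inequality (\ref{eq:main}) holds under (W) (Theorem \ref{thm:baxter}).
In particular, it holds for (\ref{eq:frac}) when $0<d<1$ and $G$ is in the Sobolev space
$H^{m/2+d}$.
\item[(2)] For (\ref{eq:frac}) with smooth $G$, it holds if and only if $0\le d\le 1$
(Theorem \ref{thm:iff}). It fails for correlated components with different orders, and
for anisotropic fields whose covariance is asymptotically negative in some direction
(Propositions \ref{prop:orders} and \ref{prop:sign}).
\item[(3)] When the walk has long jumps and all components are observed at the same
sites, the total weight of the distant observations is bounded in terms of the visits
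of the walk to these sites (Theorem \ref{thm:screen}). For the half-space predictor of
a scalar fractional field, we obtain the rate $O(n^{-d})$ found in \cite{IK, IKP} for
time series (Theorem \ref{thm:half}).
\end{enumerate}

The classical special case is that of $q=1$ and constant $G$. The predictor
coefficients are then the hitting probabilities of the walk (see \cite{Dy}), so that
$\Lambda=1$. In general, the coefficients have no fixed sign and no such
interpretation. The short-memory case $d=0$ is essentially known from the theory of
finite sections \cite{GRS}. In approximation theory, $\Lambda$ would be called a
Lebesgue constant, and bounds are known for certain smooth kernels on quasi-uniform
point sets \cite{HNW}. No regularity of the set is assumed here.

By duality, (\ref{eq:main}) is a weak maximum principle: a potential is bounded
everywhere by a multiple of its largest value on the support of its charge. The proof
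has three steps.
\begin{itemize}
\item[(i)] A local average of the squared potential is subharmonic for the walk, up to
an error controlled by the values on the support. This is in the spirit of Maz'ya's
weighted positivity \cite{Maz}. The use of slowly varying weights follows
Sj\"ostrand \cite{Sj}.
\item[(ii)] The potential is therefore almost constant on a large ball around any point
at which this average is almost maximal.
\item[(iii)] We maximize simultaneously over $2^q$ quadratic forms, each of which
ignores a set of components and receives a bonus for doing so. This step was suggested
by the boundedness of successive projections onto finitely many affine subspaces
\cite{ADW, Mes}.
\end{itemize}

We do not know whether the regularity assumed on $G$ is optimal. Nor do we address the
question in \cite{IKP} about (\ref{eq:classical}) for different orders; the
counterexample in (2) uses other designs.

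Section \ref{sec:2} contains the definitions and the duality argument. Steps (i) and
(ii) are carried out in Section \ref{sec:3}, and step (iii) in Section \ref{sec:4}.
In Section \ref{sec:5}, we derive Baxter's inequality and the bound on distant weights.
Section \ref{sec:6} gives the applications and the counterexamples.


\section{Preliminaries}\label{sec:2}

We write $\vert\cdot\vert$ for the Euclidean norm, $\Vert\cdot\Vert$ for the spectral
norm and ${}^*$ for the Hermitian conjugate. Let $\sigma$ be the normalized Lebesgue
measure on $\T^m=(\R/2\pi\Z)^m$, and put
\[
e_x(\theta):=e^{-ix\cdot\theta},\qquad \hat f(x):=\int e_xf\,d\sigma,\qquad x\in\Z^m .
\]
Functions $\I\to\C$ are identified with functions $\Z^m\to\C^q$. The letters $K$ and $c$
denote positive constants which may change from line to line. They never depend on a
design or on the functions $\mu$ and $F$ below.

Let $\{X_x\}$ be a $\C^q$-valued, centered, weakly stationary field with
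$E[X_xX_y^*]=\hat w(x-y)$. Throughout, the spectral density $w$ is positive definite
almost everywhere. Let $M$ be the closed span of $\{X_a: a\in\I\}$ in $L^2$. The map
sending $X_{(x,i)}$ to $e_x$ times the $i$-th unit row vector extends to an isometry of
$M$ onto the space $L(w)$ of row vector functions $f$ with
$\int fwf^*d\sigma<\infty$. We call the image of $Y\in M$ its \textit{transfer function}.
For $\phi\in\ell^1(\I)$, the series $\sum_b\phi(b)X_b$ converges absolutely in $M$, and
its sum determines $\phi$.

For a design $D$, let $P_D$ be the orthogonal projection onto the closed span of
$\{X_b: b\in D\}$. If $D$ is finite, then $P_DX_a=\sum_{b\in D}\phi_D(a,b)X_b$ with
unique coefficients. We consider the condition
\[
\Lambda:=\sup\Big\{\sum_{b\in D}\vert\phi_D(a,b)\vert :
a\in\I,\ \mbox{$D$ finite}\Big\}<\infty .
\tag{B}
\]

\begin{lemma}\label{lem:infinite}
We assume {\rm (B)}. Then, for every design $D$ and $a\in\I$,
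\[
P_DX_a=\sum_{b\in D}\phi_D(a,b)X_b\qquad\mbox{with}\qquad
\sum_{b\in D}\vert\phi_D(a,b)\vert\le\Lambda .
\]
If finite designs $D_k$ increase to $D$, then $\phi_{D_k}(a,b)\to\phi_D(a,b)$.
\end{lemma}

\begin{proof}
The transfer functions $f_k$ of $P_{D_k}X_a$ converge in $L(w)$, hence in measure, to
the transfer function $f$ of $P_DX_a$. Since $\vert f_k\vert\le\Lambda$, their Fourier
coefficients converge to those of $f$. The limits vanish outside $D$, and Fatou's lemma
bounds their $\ell^1$ norm by $\Lambda$.
\end{proof}

For a finitely supported $\mu:\I\to\C$, we call $u:=\hat w*\mu$ the \textit{potential}\/
of $\mu$.

\begin{lemma}\label{lem:dual}
Let $D$ be finite. Every function on $D$ is the restriction of the potential $u$ of a
unique $\mu$ supported on $D$, and
\[
u(a)=\sum_{b\in D}\phi_D(a,b)u(b),\qquad a\in\I .
\]
\end{lemma}

\begin{proof}
The covariance matrix of $\{X_b: b\in D\}$ is invertible, which gives the first
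assertion. With $Z:=\sum_{b\in D}\overline{\mu(b)}X_b$, we have
$u(a)=E[X_a\overline Z]=E[(P_DX_a)\overline Z]$.
\end{proof}

Let $J$ be a symmetric probability distribution on $\Z^m$. The \textit{symbol}\/ and the
\textit{Green function}\/ of the random walk with step distribution $J$ are
\[
\lambda(\theta):=\sum_zJ(z)(1-\cos z\cdot\theta),\qquad R:=\sum_{t=0}^\infty J^{*t}.
\]
We assume that the walk is transient and that $R$ decays no faster than a power:
\[
\mbox{$1/\lambda\in L_1(\T^m)$, and $R(z)\ge c(1+\vert z\vert)^{-A}$ on $\Z^m$ for some
$A>0$.}
\tag{J}
\]
Then $R$ is the sequence of Fourier coefficients of $1/\lambda$, and so $R(z)\to0$ as
$\vert z\vert\to\infty$. For a matrix function $H$ on $\T^m$, put
\[
[H]^2:=\sum_{z\ne0}\frac{\Vert\hat H(z)\Vert^2}{J(z)},
\]
with $0/0=0$. The Schwarz inequality gives $\sum_{z\ne0}\Vert\hat H(z)\Vert\le[H]$.
Our condition on the field is
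\[
\begin{aligned}
&\mbox{$w=G/\lambda$, where $J$ satisfies (J), $G$ is continuous and positive definite}\\
&\mbox{on $\T^m$, and $G=G_1+G_2$ with $G_1\in C^\infty$ and $[G_2]<\infty$.}
\end{aligned}
\tag{W}
\]
Under (W), we put $\Sigma:=G(0)$ and fix $\kappa>0$ with $G\ge\kappa I_q$. By taking
Hermitian parts and moving a trigonometric polynomial from $G_2$ to $G_1$, we may assume
that $G_1$ and $G_2$ are Hermitian and that
\begin{equation}
[G_2]\le\kappa/8,\qquad G_2(0)=0 .
\label{eq:split}
\end{equation}
Then $\Vert G_2\Vert\le\kappa/4$, so that $G_1\ge(3\kappa/4)I_q$, and $G_1(0)=\Sigma$.

For a bounded $F:\Z^m\to\C^q$, we define $\nabla_zF(x):=F(x+z)-F(x)$ and
\[
LF:=F-J*F=-\sum_zJ(z)\nabla_zF,\qquad \Gamma:=\sum_zJ(z)\vert\nabla_zF\vert^2 .
\]
Thus $\vert LF\vert^2\le\Gamma$. For a Hermitian matrix $N$, expanding the square gives
\begin{equation}
L(F^*NF)=2\re\{(NF)^*LF\}-\sum_zJ(z)(\nabla_zF)^*N\nabla_zF .
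\label{eq:square}
\end{equation}
We also have
\begin{equation}
\hat G*F=\Sigma F+g_1+g_2,\qquad g_j:=\sum_y\hat G_j(y)\nabla_{-y}F,\qquad
\vert g_2\vert\le\frac{\kappa}{8}\,\Gamma^{1/2},
\label{eq:g}
\end{equation}
where the last bound follows from (\ref{eq:split}) and the Schwarz inequality.

\begin{lemma}\label{lem:path}
We assume {\rm (J)}. For each $y\in\Z^m$, there are at most $K\vert y\vert$ points $y_j$,
with $\vert y_j\vert\le K\vert y\vert$, such that, for all bounded $F$ and all $x$,
\[
\vert\nabla_yF(x)\vert\le K\sum_j\Gamma(x+y_j)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $R>0$, each unit vector of $\Z^m$ is a finite sum of points in the support of $J$.
Hence $y$ is a sum of at most $K\vert y\vert$ steps from a fixed finite subset of this
support. For each step $z$, we have
$\vert\nabla_zF\vert\le J(z)^{-1/2}\Gamma^{1/2}$. Take the partial sums as the $y_j$.
\end{proof}


\section{An energy inequality}\label{sec:3}

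For $B>m$ and $\ell\ge1$, we use the summable weight
$\psi(x):=(1+\vert x\vert/\ell)^{-B}$. It satisfies $\psi(0)=1$ and
\begin{equation}
(1+\vert y\vert/\ell)^{-B}\le\frac{\psi(x+y)}{\psi(x)}\le(1+\vert y\vert/\ell)^{B}.
\label{eq:slow}
\end{equation}

\begin{lemma}\label{lem:garding}
Let $H\in C^\infty$ be a Hermitian matrix function with $H\ge\kappa_1I_q$, and fix $B$.
There are numbers $\eta_\ell$, tending to $0$ as $\ell\to\infty$, such that, for all
bounded $f:\Z^m\to\C^q$,
\[
\re\sum_x\psi\,f^*(\hat H*f)\ge(\kappa_1-\eta_\ell)\sum_x\psi\,\vert f\vert^2 .
\]
\end{lemma}

\begin{proof}
With $h:=\psi^{1/2}f\in\ell^2$, the sum on the left is
\[
\sum_{x,y}h(x)^*\hat H(y)h(x-y)\{\psi(x)/\psi(x-y)\}^{1/2}.
\]
Without the last factor, it is at least $\kappa_1\sum\vert h\vert^2$ by Parseval's
identity. By (\ref{eq:slow}), that factor changes the sum by at most
$\eta_\ell\sum\vert h\vert^2$, where
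$\eta_\ell:=\sum_y\Vert\hat H(y)\Vert\{(1+\vert y\vert/\ell)^{B/2}-1\}\to0$.
\end{proof}

For a bounded $F:\Z^m\to\C^q$, we put
\begin{equation}
\mu:=LF,\qquad u:=\hat G*F,\qquad U:=\psi*(F^*\Sigma F).
\label{eq:triple}
\end{equation}

\begin{theorem}\label{thm:energy}
We assume {\rm (W)}. For each $B>m$, there is an $\ell\ge1$ such that, for all bounded
$F$,
\begin{equation}
LU+\frac{\kappa}{4}\,\psi*\Gamma\le2\,\psi*\re(u^*\mu)\qquad\mbox{on $\Z^m$.}
\label{eq:energy}
\end{equation}
\end{theorem}

\begin{proof}
By translation, it is enough to prove (\ref{eq:energy}) at the origin. Put
\[
\mcE_z:=\sum_x\psi\vert\nabla_zF\vert^2,\qquad
T_z:=\sum_x\psi(\nabla_zF)^*\Sigma\nabla_zF,\qquad
\mcE:=\sum_zJ(z)\mcE_z=\sum_x\psi\Gamma .
\]
Since $L$ commutes with convolution, (\ref{eq:square}) and (\ref{eq:g}) reduce the
claim to
\begin{equation}
\sum_zJ(z)T_z+2\re\sum_x\psi\,(g_1+g_2)^*\mu\ge\frac\kappa4\,\mcE .
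\label{eq:goal}
\end{equation}
By (\ref{eq:g}) and $\vert\mu\vert^2\le\Gamma$, the term containing $g_2$ has absolute
value at most $\kappa\mcE/4$.

Lemma \ref{lem:path} and (\ref{eq:slow}) give
$\mcE_y^{1/2}\le K(1+\vert y\vert)^{1+B/2}\mcE^{1/2}$. Since $G_1$ is smooth,
Minkowski's inequality yields
\begin{equation}
\sum_x\psi\vert g_1\vert^2\le K_1\mcE ,
\label{eq:g1}
\end{equation}
where $K_1$ does not depend on $\ell$. Let
$\mu_r:=-\sum_{\vert z\vert\le r}J(z)\nabla_zF$. Then
$\vert\mu-\mu_r\vert^2\le\Gamma\sum_{\vert z\vert>r}J(z)$. By (\ref{eq:g1}), we can
therefore fix $r$, independently of $\ell$ and $F$, such that
\[
2\Big\vert\sum_x\psi\,g_1^*(\mu-\mu_r)\Big\vert\le\frac\kappa8\,\mcE .
\]

Since $J$ is symmetric, summation by parts gives
\[
2\sum_x\psi\,g_1^*\mu_r
=\sum_{\vert z\vert\le r}J(z)\sum_x
\big\{\psi(x)\nabla_zg_1(x)+\nabla_z\psi(x)\,g_1(x+z)\big\}^*\nabla_zF(x).
\]
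For $\vert z\vert\le r$, (\ref{eq:slow}) shows that
$\vert\nabla_z\psi(x)\vert\le\eta'_\ell\{\psi(x)\psi(x+z)\}^{1/2}$, where
$\eta'_\ell\to0$ as $\ell\to\infty$. By (\ref{eq:g1}), the terms containing
$\nabla_z\psi$ contribute at most $\eta'_\ell K_1^{1/2}\mcE$ in absolute value. For the
other terms, we use $\nabla_zg_1=\hat G_1*\nabla_zF-\Sigma\nabla_zF$ and Lemma
\ref{lem:garding} to get
\[
T_z+\re\sum_x\psi\,(\nabla_zg_1)^*\nabla_zF\ge(3\kappa/4-\eta_\ell)\mcE_z .
\]
For $\vert z\vert>r$, we simply use $T_z\ge\kappa\mcE_z$. Altogether, the left-hand side
of (\ref{eq:goal}) is at least
\[
\Big(\frac{3\kappa}4-\frac\kappa4-\frac\kappa8-\eta_\ell-\eta'_\ell K_1^{1/2}\Big)\mcE .
\]
This is at least $\kappa\mcE/4$ when $\ell$ is large.
\end{proof}

From now on, whenever $B$ has been chosen, $\ell$ is fixed as in Theorem
\ref{thm:energy}, and constants may depend on both. The next proposition says that $F$
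is almost constant near a point at which $U$ is almost maximal. It is essential that
the loss in the radius $\rho$ is a power whose exponent does not depend on $B$.

\begin{proposition}\label{prop:flat}
We assume {\rm (W)} and fix $B>m$. There are a constant $K$ and, for each $\rho\ge1$, an
integer $n(\rho)\ge1$ with the following property. If $F$ is bounded and
$\vert u^*\mu\vert\le\epsilon$ on $\Z^m$, then, for $x\in\Z^m$ and
$\vert y\vert\le2\rho$,
\[
\Gamma(x+y)+\vert\nabla_yF(x)\vert^2\le K\rho^{A+2}\{\sup U-U(x)+n(\rho)\epsilon\}.
\]
\end{proposition}

\begin{proof}
Since $\Gamma\le\psi*\Gamma$, Theorem \ref{thm:energy} gives
$(\kappa/4)\Gamma\le-LU+K\epsilon$. We convolve this with $R_n:=\sum_{t<n}J^{*t}$.
As $-R_n*LU=J^{*n}*U-U\le\sup U-U$, we obtain
\[
R_n*\Gamma(x)\le K\{\sup U-U(x)+n\epsilon\}.
\]
For $\vert y\vert\le2\rho$, the point $y$ and the points $y_j$ in Lemma \ref{lem:path}
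lie in a ball $\vert z\vert\le K\rho$. Choose $n=n(\rho)$ such that $R_n\ge R/2$ on this
ball. Then $R_n\ge c\rho^{-A}$ there by (J), whence
$\Gamma(x+z)\le K\rho^A\{\sup U-U(x)+n\epsilon\}$ for $z$ in the ball. Now apply Lemma
\ref{lem:path}.
\end{proof}


\section{A maximum principle}\label{sec:4}

For $f\in\C^q$ and $S\subset\{1,\dots,q\}$, we define
\[
\Phi_S(f):=\min\{h^*\Sigma h : h\in\C^q,\ h_i=f_i\ \mbox{for all $i\notin S$}\}.
\]
Then $\Phi_S(f)=f^*N_Sf$ for a matrix $N_S\ge0$ whose rows and columns with index in $S$
vanish. Also, $\Phi_\emptyset(f)=f^*\Sigma f$. Put $v:=\Sigma f$, and let $v_S$ and
$\Sigma_{SS}$ be the restrictions of $v$ and $\Sigma$ to the indices in $S$. Completing
the square gives $\Phi_\emptyset(f)-\Phi_S(f)=v_S^*\Sigma_{SS}^{-1}v_S$, and hence
\begin{equation}
c\vert v_S\vert^2\le\Phi_\emptyset(f)-\Phi_S(f)\le K\vert v_S\vert^2 .
\label{eq:schur}
\end{equation}

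\begin{theorem}\label{thm:max}
We assume {\rm (W)}. There is a constant $K$ such that, for every finitely supported
$\mu\ne0$, with $F:=R*\mu$ and $u:=\hat w*\mu$,
\[
\sup\vert F\vert+\sup\vert u\vert+\sup\vert\mu\vert
\le K\max\{\vert u(a)\vert : a\in\I,\ \mu(a)\ne0\}.
\]
\end{theorem}

\begin{proof}
We have $LF=\mu$ and $u=\hat G*F$, in agreement with (\ref{eq:triple}), and $F$ tends to
$0$ at infinity. Normalize $\mu$ so that $\sup\vert F\vert=1$. Then
$\vert\mu\vert\le2$ and $\vert u\vert\le K$. Let $\delta$ be the maximum in the
statement. We have to bound $\delta$ from below. For each $a\in\I$, either $\mu(a)=0$ or
$\vert u(a)\vert\le\delta$, so that $\vert u^*\mu\vert\le2q\delta$ on $\Z^m$.

Put $p:=A+3$ and $B:=m+p(q+1)+1$. For $\rho\ge2$, define
\[
\beta_k:=\rho^{-p(q+1-k)},\qquad k=0,1,\dots,q .
\]
In the rest of the proof, $K$ does not depend on $\rho$. We show that, if $\rho$ is
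larger than a constant depending only on $J$ and $G$, then the assumption
\begin{equation}
2q\,n(\rho)\,\delta\le\beta_0
\label{eq:contra}
\end{equation}
leads to a contradiction. This will prove the theorem.

\textit{Step 1: choice of a point and of a set of components.} Define
\[
V_S(x):=\sum_{\vert y\vert\le\rho}\psi(y)\,\Phi_S(F(x+y)).
\]
Since $\sum_{\vert y\vert>\rho}\psi(y)\le K\rho^{m-B}=K\beta_0/\rho$, we have, for large
$\rho$,
\begin{equation}
V_S\le V_\emptyset\le U\le V_\emptyset+\beta_0 .
\label{eq:order}
\end{equation}
Each $V_S$ tends to $0$ at infinity, and $\sup V_\emptyset\ge\kappa>\beta_q$ for large
$\rho$. Hence the function
\begin{equation}
(S,x)\mapsto V_S(x)+\beta_{\vert S\vert}
\label{eq:bonus}
\end{equation}
attains its maximum. Fix a set $S$ for which it does, and put $k:=\vert S\vert$. Then
$\max V_S>0$, so that $k<q$ and $V_S$ has only finitely many maximum points. Take
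$z\ne0$ with $J(z)>0$, and a maximum point $x_0$ of $V_S$ such that $x_0+z$ is not one.
Then $LV_S(x_0)>0$.

On the other hand, (\ref{eq:square}) gives
\[
LV_S(x_0)\le2\sum_{\vert y\vert\le\rho}\psi(y)\re\{(N_SF(x_0+y))^*\mu(x_0+y)\}.
\]
The components of $N_SF$ with index in $S$ vanish. So there are $i\notin S$ and $x_1$
with $\vert x_1-x_0\vert\le\rho$ and $\mu_i(x_1)\ne0$. For these,
\begin{equation}
\vert u_i(x_1)\vert\le\delta\le\beta_0 .
\label{eq:data}
\end{equation}

\textit{Step 2: $F$ is almost constant near $x_0$.} By maximality and (\ref{eq:order}),
\[
V_S(x_0)+\beta_k\ge\sup V_\emptyset+\beta_0\ge\sup U .
\]
Using (\ref{eq:order}) again, we deduce that
\begin{equation}
\sup U-U(x_0)\le\beta_k,\qquad V_\emptyset(x_0)-V_S(x_0)\le\beta_k .
\label{eq:two}
\end{equation}
The first of these inequalities, (\ref{eq:contra}) and Proposition \ref{prop:flat} give
\begin{equation}
\Gamma(x_0+y)+\vert F(x_0+y)-F(x_0)\vert^2\le K\rho^{A+2}\beta_k,
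\qquad\vert y\vert\le2\rho .
\label{eq:flat}
\end{equation}

\textit{Step 3: adding the component $i$ increases {\rm (\ref{eq:bonus})}.}
Put $v:=\Sigma F$ and $S':=S\cup\{i\}$. The second inequality in (\ref{eq:two}),
together with (\ref{eq:schur}) and $\psi(0)=1$, gives
$\vert v_S(x_0)\vert^2\le K\beta_k$. Since $G_1$ is smooth, we have
$\sum_{\vert y\vert>\rho}\Vert\hat G_1(y)\Vert\le K\beta_0$. Hence (\ref{eq:g}) and
(\ref{eq:flat}) show that
$\vert g_1(x_1)\vert^2+\vert g_2(x_1)\vert^2\le K\rho^{A+2}\beta_k$. As $v=u-g_1-g_2$,
it follows from (\ref{eq:data}) that $\vert v_i(x_1)\vert^2\le K\rho^{A+2}\beta_k$.
By (\ref{eq:flat}), the bounds on $v_S(x_0)$ and $v_i(x_1)$ extend to
\[
\vert v_{S'}(x_0+y)\vert^2\le K\rho^{A+2}\beta_k=K\beta_{k+1}/\rho,
\qquad\vert y\vert\le\rho .
\]
Now (\ref{eq:schur}) and the summability of $\psi$ yield, for large $\rho$,
\[
V_S(x_0)-V_{S'}(x_0)\le V_\emptyset(x_0)-V_{S'}(x_0)
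\le K\beta_{k+1}/\rho<\beta_{k+1}-\beta_k .
\]
Thus (\ref{eq:bonus}) is larger at $(S',x_0)$ than at $(S,x_0)$, a contradiction.
\end{proof}


\section{Baxter's inequality}\label{sec:5}

We can now prove the main result.

\begin{theorem}\label{thm:baxter}
We assume {\rm (W)}. Then {\rm (B)} holds, and so do the following.
\begin{itemize}
\item[(i)] For every design $D$ and $a\in\I$, we have
$P_DX_a=\sum_{b\in D}\phi_D(a,b)X_b$ with $\sum_{b\in D}\vert\phi_D(a,b)\vert\le\Lambda$.
\item[(ii)] Let $Y=\sum_b\phi(b)X_b$ with $\phi\in\ell^1(\I)$. For every design $D'$,
we have $P_{D'}Y=\sum_{b\in D'}\phi'(b)X_b$ with
\[
\sum_{b\in D'}\vert\phi'(b)-\phi(b)\vert\le\Lambda\sum_{b\notin D'}\vert\phi(b)\vert .
\]
In particular, {\rm (\ref{eq:main})} holds.
\item[(iii)] The inverses of the covariance matrices of $\{X_b: b\in D\}$, $D$ finite,
are uniformly bounded as operators on $\ell^\infty$ and on $\ell^1$.
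\end{itemize}
\end{theorem}

\begin{proof}
Let $D$ be finite and $a\in\I$. By Lemma \ref{lem:dual}, there is a $\mu$ supported on
$D$ whose potential satisfies $\vert u\vert\le1$ on $D$ and
$u(a)=\sum_b\vert\phi_D(a,b)\vert$. Theorem \ref{thm:max} therefore gives (B), and (i)
follows from Lemma \ref{lem:infinite}.

Applying $P_{D'}$ to the series for $Y$ term by term, we get
\[
\phi'(b)-\phi(b)=\sum_{a\notin D'}\phi(a)\phi_{D'}(a,b),\qquad b\in D'.
\]
With (i), this proves the inequality in (ii). The choice $Y=P_DX_a$ gives
(\ref{eq:main}).

The bound on $\mu$ in Theorem \ref{thm:max} is (iii) for $\ell^\infty$. The bound on
$\ell^1$ follows because the matrices are Hermitian.
\end{proof}

The proof shows that (B) implies (\ref{eq:main}) for any field. Conversely,
(\ref{eq:main}) with $D=D'\cup\{a\}$ implies (B). So $\Lambda$ is the best constant in
(\ref{eq:main}).

To obtain a rate of convergence from (\ref{eq:main}), one needs a bound on its
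right-hand side. We give one for an arbitrary set of sites.

\begin{theorem}\label{thm:screen}
We assume {\rm (W)}, and that $J(z)\ge c(1+\vert z\vert)^{-A}$ for $z\ne0$. There are
constants $K$ and $\vartheta\in(0,1)$ with the following property. Let
$\Omega\subset\Z^m$, $D=\Omega\times\{1,\dots,q\}$, $a=(x,i)\in\I$ and $n\in\N$. Start
the random walk at $x$, let $\tau$ be the first time at which its distance from $x$
exceeds $n$, and let $\nu$ be the number of its visits to $\Omega$ at times
$1\le t<\tau$. Then
\[
\sum_{(y,j)\in D,\ \vert y-x\vert>2n}\vert\phi_D(a,(y,j))\vert
\le K\big(E[\vartheta^{\nu}]\big)^{1/2}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:infinite} and Fatou's lemma, we may assume that $\Omega$ is finite.
By Lemma \ref{lem:dual}, the left-hand side is $u(a)$ for the potential $u$ of some
$\mu$ supported on $D$, where $\vert u\vert\le1$ on $D$ and $u(y)=0$ for $y\in\Omega$
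with $\vert y-x\vert\le2n$. Put $F:=R*\mu$. By Theorem \ref{thm:max}, $F$, $u$ and $\mu$
are bounded by $K$. Moreover, $u^*\mu$ vanishes within distance $2n$ of $x$. Theorem
\ref{thm:energy} with $B=2m+A$ thus gives
\begin{equation}
U(y)+\frac\kappa4\Gamma(y)\le J*U(y)+\epsilon,\qquad\vert y-x\vert\le n,
\label{eq:local}
\end{equation}
with $\epsilon=Kn^{m-B}$.

The lower bound on $J$ implies $[G]<\infty$, whence
$\vert u-\Sigma F\vert^2\le K\Gamma$. It also implies $\psi(z)\le KJ(z)$ for $z\ne0$,
whence $U\le K(\vert F\vert^2+\Gamma)$. So $U(y)\le K\Gamma(y)$ wherever $u(y)=0$.
By (\ref{eq:local}), there is a $\vartheta\in(0,1)$ such that
\[
U(y)\le\vartheta^{1_\Omega(y)}J*U(y)+\epsilon,\qquad\vert y-x\vert\le n .
\]
Iterating along the walk up to time $\tau$, we obtain
$J*U(x)\le KE[\vartheta^\nu]+\epsilon E[\tau]$. Here
$E[\tau]=\sum_{t\ge0}P(\tau>t)\le\sum_{\vert z\vert\le n}R(z)\le Kn^m$, and
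$E[\vartheta^\nu]\ge P(\tau=1)\ge cn^{-A}$. Hence
$J*U(x)+\epsilon\le KE[\vartheta^\nu]$. Finally,
$\vert u(x)\vert^2\le K\{U(x)+\Gamma(x)\}$, and (\ref{eq:local}) at $y=x$ completes the
proof.
\end{proof}


\section{Applications to long-memory processes and fields}\label{sec:6}

\subsection{Fractional fields}

Let $H^s$ be the Sobolev space of functions $f$ on $\T^m$ with
$\sum_z(1+\vert z\vert)^{2s}\Vert\hat f(z)\Vert^2<\infty$. We consider the condition
\[
\begin{aligned}
&\mbox{$w$ has the form (\ref{eq:frac}), where $G$ is continuous and positive definite,}\\
&\mbox{and either $0<d<1$ and $G\in H^{m/2+d}$, or $d=1$ and $G\in C^\infty$.}
\end{aligned}
\tag{F}
\]

\begin{proposition}\label{prop:frac}
The condition {\rm (F)} implies {\rm (W)}, with $\lambda=(\Delta/2m)^d$. If $d<1$, then
$J(z)\ge c(1+\vert z\vert)^{-m-2d}$.
\end{proposition}

\begin{proof}
Let $J_1$ be the step distribution of the simple random walk, whose symbol is
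$\Delta/2m$. By the local central limit theorem (see \cite[Chapter 2]{LL}), we have
$J_1^{*t}(z)\ge ct^{-m/2}$ whenever $t\ge\max(1,\vert z\vert^2)$ has the same parity as
the sum of the coordinates of $z$. Since $2d<m$, the function $\Delta^{-d}$ is
integrable.

For $d=1$, take $J=J_1$ and $G_2=0$. Summing over $t$ gives
$R(z)\ge c(1+\vert z\vert)^{2-m}$.

For $d<1$, write $(1-s)^d=1-\sum_{t\ge1}b_ts^t$. Then $\sum b_t=1$ and
$b_t\ge ct^{-1-d}$. The distribution $J:=\sum_tb_tJ_1^{*t}$ has the symbol
$(\Delta/2m)^d$, and summing over $t$ gives $J(z)\ge c(1+\vert z\vert)^{-m-2d}$. Since
$R\ge J$, (J) holds. Finally, $G\in H^{m/2+d}$ implies $[G]<\infty$.
\end{proof}

For $m=1$, Theorem \ref{thm:baxter} gives the following.

\begin{corollary}\label{cor:series}
Let $w(\theta)=\vert1-e^{i\theta}\vert^{-2d}G(\theta)$, where $0<d<1/2$ and $G$ is a
positive definite matrix function of class $C^1$. Then {\rm (\ref{eq:main})} holds. In
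particular, {\rm (\ref{eq:classical})} holds for the forward and backward predictors at
all horizons, with one constant $K$.
\end{corollary}

\begin{proof}
We have $C^1\subset H^{1/2+d}$. For the forward predictor, apply (\ref{eq:main}) to each
component of $X_h$, $h\ge0$, with $D$ and $D'$ consisting of all components at times in
$(-\infty,-1]$ and $[-n,-1]$. The backward case is the same.
\end{proof}

The case of one-step prediction and rational $G$ is Theorem 6.9 and Corollary 6.10 of
\cite{IKP}. Corollary \ref{cor:series} also applies to fractional Gaussian noise with
Hurst index $d+1/2$.

\begin{exmp}[Measurement noise]
If $w$ satisfies (W), then so does $w+N$ for any constant matrix $N\ge0$. Indeed, $G$ is
replaced by $G+\lambda N$, and $[\lambda N]\le\Vert N\Vert$.
\end{exmp}

\begin{exmp}[Seasonal long memory]
Let $m=1$ and $w(\theta)=\vert1-e^{is\theta}\vert^{-2d}G(\theta)$, with $s\in\N$ and
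$d$, $G$ as in Corollary \ref{cor:series}. The $sq$-variate process
$(X_{st},\dots,X_{st+s-1})$ has the density
$\vert1-e^{i\theta}\vert^{-2d}G_s(\theta)$, where the $t$-th Fourier coefficient of
$G_s$ has the blocks $\hat G(st+j-k)$. The function $G_s$ is positive definite and lies
in $H^1$. Since our designs may select components freely, (\ref{eq:main}) holds for the
original process.
\end{exmp}

\begin{exmp}[Different exponents along the axes]
Let $w=G/\sum_k\vert1-e^{i\theta_k}\vert^{2d_k}$, where $0<d_k<1$, $\sum_k1/d_k>2$, and
$G$ is smooth and positive definite. The denominator is proportional to the symbol of a
walk that jumps along the axes, and its reciprocal is integrable. Making one jump along
each axis shows that $R(z)\ge c\prod_k(1+\vert z_k\vert)^{-1-2d_k}$. Hence (W) holds.
\end{exmp}


\subsection{The half-space predictor}

Let $\Sp$ be the set of $y\in\Z^m$ whose first nonzero coordinate is negative. It is
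closed under addition, and $\Z^m$ is the disjoint union of $\Sp$, $\{0\}$ and $-\Sp$.
This is the past used in the autoregressive representation of a random field.

\begin{theorem}\label{thm:half}
Let $q=1$ and assume {\rm (F)}. If $D'\subset\Sp$ contains all $y\in\Sp$ with
$\vert y\vert\le n$, then
\[
\sum_{y\in D'}\vert\phi_{D'}(0,y)-\phi_{\Sp}(0,y)\vert\le Kn^{-d}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:baxter}, it is enough to show that
$\sum_{\vert y\vert>n}\vert\phi_\Sp(0,y)\vert\le Kn^{-d}$. Write $w=G/\lambda$ as in
Proposition \ref{prop:frac}. Let $\chi(y)$ be the probability that the walk started at
$0$ first enters $\Sp$ at $y$, and put $f_0:=1-\sum_{y\in\Sp}\chi(y)e_y$. The strong
Markov property gives $R(z)=\sum_y\chi(y)R(z-y)$ for $z\in\Sp$. This means that
\begin{equation}
\int\frac{f_0}{\lambda}\,\bar f\,d\sigma=0
\label{eq:orth}
\end{equation}
for every absolutely convergent series $f$ in the $e_z$, $z\in\Sp$. Taking $f=f_0e_z$
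shows that $\vert f_0\vert^2/\lambda$ is constant. Hence
\[
\sum_y\chi(y)(1-\cos y\cdot\theta)\le\re f_0(\theta)\le K\vert\theta\vert^d .
\]
Averaging over $\theta\in[-1/n,1/n]^m$ gives $\sum_{\vert y\vert>n}\chi(y)\le Kn^{-d}$.

The function $\log G$ belongs to the Banach algebra $H^{m/2+d}$. Write
$\log G=c_0+\varphi+\bar\varphi$, where $c_0$ is a constant and $\varphi\in H^{m/2+d}$
is a series in the $e_y$, $y\in\Sp$. Then
$f_0e^{-\varphi}=1-\sum_{y\in\Sp}\phi(y)e_y$ with $\phi\in\ell^1$, and
$f_0e^{-\varphi}w=e^{c_0}(f_0/\lambda)e^{\bar\varphi}$. So (\ref{eq:orth}) with
$f=e^\varphi e_z$ shows that $\phi(y)=\phi_\Sp(0,y)$. By the Schwarz inequality, the
Fourier coefficients of $e^{-\varphi}\in H^{m/2+d}$ with $\vert y\vert>n$ have
absolute sum $O(n^{-d})$. This bound holds for both factors of $f_0e^{-\varphi}$, and
therefore for the product.
\end{proof}


\subsection{The range of validity}

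We first determine the orders $d$ for which (\ref{eq:main}) holds. Recall that
(\ref{eq:main}) is equivalent to (B).

\begin{theorem}\label{thm:iff}
Let $w$ have the form {\rm (\ref{eq:frac})}, with $G$ smooth and positive definite. Then
{\rm (B)} holds if and only if $0\le d\le1$.
\end{theorem}

\begin{proof}
For $0<d\le1$, apply Proposition \ref{prop:frac} and Theorem \ref{thm:baxter}. For
$d=0$, let $u=\hat G*\mu$ and let $\delta$ be the maximum in Theorem \ref{thm:max}.
Lemma \ref{lem:garding} with large $\ell$ gives
$\sum\psi\vert\mu\vert^2\le K\delta\sum\psi\vert\mu\vert$, whence
$\vert\mu(0)\vert\le K\delta$. By translation, $\mu$ and then $u$ are bounded by
$K\delta$, and (B) follows from Lemma \ref{lem:dual}.

Conversely, suppose that (B) holds. Passing to one component, we may assume that $q=1$.
Let $f$ be the transfer function of $X_0-P_DX_0$ for $D=\Z^m\setminus\{0\}$. By Lemma
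\ref{lem:infinite}, $f$ is bounded and $\int f\,d\sigma=1$. By orthogonality, $fw$ is a
constant, which cannot be zero. Hence $1/w$ is bounded, and $d\ge0$.

If $m\le2$, then $d<1$. Let $m\ge3$ and write $\theta=(\theta_1,\theta')$. For
$\theta'\ne0$, let $h_{\theta'}(\zeta)=\sum_{j\ge0}c_j(\theta')\zeta^j$ be an outer
function in the unit disk with
$\vert h_{\theta'}(e^{i\theta_1})\vert^2=w(\theta_1,\theta')$. Take
$D=\{x: x_1\le0\}$ and $j\ge1$. By Lemma \ref{lem:infinite}, the transfer function of
$P_DX_{(j,0,\dots,0)}$ has the form $\sum_{t\le0}\varphi_t(\theta')e^{-it\theta_1}$,
with $\sum_t\vert\varphi_t(\theta')\vert\le\Lambda$. The orthogonality relations show
that, for almost every $\theta'$, the $\varphi_t(\theta')$ are the coefficients of the
$j$-step predictor of a process with density $w(\cdot,\theta')$. Comparing the
coefficients of the last innovation, we get $\varphi_0=c_j/c_0$. Hence
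$\vert c_j\vert\le\Lambda\vert c_0\vert$ for all $j$, and
\[
\vert h_{\theta'}(r)/h_{\theta'}(0)\vert\le\Lambda/(1-r),\qquad0<r<1,
\]
for almost every $\theta'$. As $\theta'\to0$, $\log w(\cdot,\theta')$ converges in $L_1$
to $\log\{\vert1-e^{i\theta_1}\vert^{-2d}G(\theta_1,0)\}$. By the Poisson formula, the
left-hand side therefore has a limit which is at least $c(1-r)^{-d}$, with $c$
independent of $r$. Letting $r\to1$ gives $d\le1$.
\end{proof}

Next, we show that the common order in (F) cannot be dropped.

\begin{proposition}\label{prop:orders}
Let $m=1$ and $w=QGQ^*$, where
$Q(\theta)=\diag((1-e^{i\theta})^{-d_1},\dots,(1-e^{i\theta})^{-d_q})$ with all
$d_j<1/2$. Suppose that $G$ is smooth and positive definite and that $G(0)$ has no zero
entry. Then {\rm (B)} holds if and only if $d_1=\dots=d_q\ge0$.
\end{proposition}

\begin{proof}
For $D=\Z\times\{j\}$, the only nonzero entry of the transfer function of $P_DX_0^k$ is
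$w_{kj}/w_{jj}$. Its modulus is
$\vert1-e^{i\theta}\vert^{d_j-d_k}\vert G_{kj}\vert/G_{jj}$. Under (B), it is bounded by
Lemma \ref{lem:infinite}, so that $d_k\le d_j$ for all $j$ and $k$. The rest follows
from Theorem \ref{thm:iff}.
\end{proof}

Finally, the size of the singularity of $w$ does not by itself decide whether (B) holds.
Some positivity at large distances, which in (W) is supplied by the random walk, is
necessary.

\begin{proposition}\label{prop:sign}
Let $q=1$ and $0<\alpha<m$. Suppose that $\hat w$ is real and that
$\hat w(x)=\vert x\vert^{-\alpha}\{b(x/\vert x\vert)+o(1)\}$ as $\vert x\vert\to\infty$,
where $b$ is continuous on the unit sphere. If {\rm (B)} holds, then $b\ge0$.
\end{proposition}

\begin{proof}
Suppose that $b(\omega)<0$. Choose $r\in(0,1/2)$ such that $b(y/\vert y\vert)<0$ for
$\vert y-\omega\vert\le r$. For $\epsilon>0$ and large $n$, let $s$ be the integer part
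of $(n^{m-\alpha}/\epsilon)^{1/m}$, and put
\[
D_n:=\{y\in s\Z^m : \vert y-n\omega\vert\le rn\}.
\]
The number of points in $D_n$ is of exact order $\epsilon n^\alpha$. In each row of the
covariance matrix on $D_n$, the off-diagonal entries have absolute sum at most
$Ks^{-m}n^{m-\alpha}\le K\epsilon$. Fix $\epsilon$ so small that this is at most
$\hat w(0)/3$. Let $\mu_n$ be the function supported on $D_n$ whose potential $u_n$
equals $1$ on $D_n$. By diagonal dominance, $1/2\le\hat w(0)\mu_n\le3/2$ on $D_n$.
Hence, along a subsequence, $u_n(0)\to-\gamma$ for some $\gamma>0$. For fixed $x$, we
have $\hat w(x-y)-\hat w(-y)=o(n^{-\alpha})$ uniformly in $y\in D_n$. So
$u_n(x)\to-\gamma$ for every $x$.

Call a number $t$ \textit{attainable}\/ if, for each $\eta>0$, there are a finite $D$ and
a $\mu$ supported on $D$ whose potential satisfies $\vert1-u\vert\le\eta$ on $D$ and
$\vert1-u(0)-t\vert\le\eta$. The number $1$ is attainable, with $D=\emptyset$. Given $D$
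and $\mu$, let $u'$ be the potential of $(1+\gamma)\mu+\mu_n$. Along the subsequence,
$1-u'$ tends to $(1+\gamma)(1-u)$ on $D\cup\{0\}$. On $D_n$, it equals $-(1+\gamma)u$,
which tends to $0$ uniformly. Hence $(1+\gamma)t$ is attainable whenever $t$ is, and
there are arbitrarily large attainable numbers. By Lemma \ref{lem:dual}, this
contradicts (B).
\end{proof}

For example, let $0<d<1$, $m>2d+2$ and
$w=\Delta^{-d}+t\vert1-e^{i\theta_1}\vert^2\Delta^{-d-1}$ with $t>0$. This density lies
between two positive multiples of $\Delta^{-d}$. Its Fourier coefficients are asymptotic
to the Fourier transform of its leading singularity, which is
$c_1\vert x\vert^{2d-m}-tc_2\,\partial_1^2\vert x\vert^{2d+2-m}$ with $c_1,c_2>0$. For
large $t$, this is negative on the first axis, and so (B) fails.


\begin{thebibliography}{99}

\bibitem{ADW}
\textsc{Aharoni, R.}, \textsc{Duchet, P.} and \textsc{Wajnryb, B.} (1984).
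Successive projections on hyperplanes.
\textit{J. Math. Anal. Appl.} \textbf{103} 134--138.

\bibitem{Bax}
\textsc{Baxter, G.} (1962).
An asymptotic result for the finite predictor.
\textit{Math. Scand.} \textbf{10} 137--144.

\bibitem{Ber}
\textsc{Berk, K. N.} (1974).
Consistent autoregressive spectral estimates.
\textit{Ann. Statist.} \textbf{2} 489--502.

\bibitem{Bu}
\textsc{B\"uhlmann, P.} (1997).
Sieve bootstrap for time series.
\textit{Bernoulli} \textbf{3} 123--148.

\bibitem{CP}
\textsc{Cheng, R.} and \textsc{Pourahmadi, M.} (1993).
Baxter's inequality and convergence of finite predictors of multivariate stochastic
processes.
\textit{Probab. Theory Related Fields} \textbf{95} 115--124.

\bibitem{Dy}
\textsc{Dynkin, E. B.} (1980).
Markov processes and random fields.
\textit{Bull. Amer. Math. Soc. (N.S.)} \textbf{3} 975--999.

\bibitem{GRS}
\textsc{Gr\"ochenig, K.}, \textsc{Rzeszotnik, Z.} and \textsc{Strohmer, T.} (2010).
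Convergence analysis of the finite section method and Banach algebras of matrices.
\textit{Integral Equations Operator Theory} \textbf{67} 183--202.

\bibitem{HNW}
\textsc{Hangelbroek, T.}, \textsc{Narcowich, F. J.} and \textsc{Ward, J. D.} (2010).
Kernel approximation on manifolds I: bounding the Lebesgue constant.
\textit{SIAM J. Math. Anal.} \textbf{42} 1732--1760.

\bibitem{HD}
\textsc{Hannan, E. J.} and \textsc{Deistler, M.} (1988).
\textit{The Statistical Theory of Linear Systems}. Wiley, New York.

\bibitem{IK}
\textsc{Inoue, A.} and \textsc{Kasahara, Y.} (2006).
Explicit representation of finite predictor coefficients and its applications.
\textit{Ann. Statist.} \textbf{34} 973--993.

\bibitem{IKP}
\textsc{Inoue, A.}, \textsc{Kasahara, Y.} and \textsc{Pourahmadi, M.} (2018).
Baxter's inequality for finite predictor coefficients of multivariate long-memory
stationary processes.
\textit{Bernoulli} \textbf{24} 1202--1232. arXiv:1507.02848.

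\bibitem{IY}
\textsc{Inoue, A.} and \textsc{Yang, J.} (2023).
Local approximations of inverse block Toeplitz matrices and Baxter-type theorems for
long-memory processes. arXiv:2304.00470.

\bibitem{KPP}
\textsc{Kreiss, J.-P.}, \textsc{Paparoditis, E.} and \textsc{Politis, D. N.} (2011).
On the range of validity of the autoregressive sieve bootstrap.
\textit{Ann. Statist.} \textbf{39} 2103--2130.

\bibitem{LL}
\textsc{Lawler, G. F.} and \textsc{Limic, V.} (2010).
\textit{Random Walk: A Modern Introduction}. Cambridge University Press, Cambridge.

\bibitem{Maz}
\textsc{Maz'ya, V.} (2002).
The Wiener test for higher order elliptic equations.
\textit{Duke Math. J.} \textbf{115} 479--512.

\bibitem{Mes}
\textsc{Meshulam, R.} (1996).
On products of contractions.
\textit{Discrete Math.} \textbf{154} 307--310.

\bibitem{MJK}
\textsc{Meyer, M.}, \textsc{Jentsch, C.} and \textsc{Kreiss, J.-P.} (2017).
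Baxter's inequality and sieve bootstrap for random fields.
\textit{Bernoulli} \textbf{23} 2988--3020.

\bibitem{Sj}
\textsc{Sj\"ostrand, J.} (1995).
Wiener type algebras of pseudodifferential operators.
\textit{S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles, 1994--1995},
Exp.\ No.\ IV. \'Ecole Polytechnique, Palaiseau.

\bibitem{Y}
\textsc{Yang, J.} (2023).
On the asymptotic behavior of a finite section of the optimal causal filter.
arXiv:2302.02613.

\end{thebibliography}
\end{document}
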